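\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Pu}{\mathcal{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{{\large \textbf{Existence of Eigensequences and Complete Semiconjugate}}}
\vspace{1ex}
\centerline{{\large \textbf{Factorization of Linear Difference Equations}}}

\vspace{4ex}

\begin{quote}
\noindent{\small \textbf{Abstract.} Sedaghat's factorization of a linear difference equation requires an eigensequence, whose existence he left open. For three classes of coefficients we find exactly the fields in which every nonsingular equation factors completely into first-order equations. They are the uncountable fields for arbitrary coefficients and the infinite fields for periodic coefficients. For coefficients with asymptotic expansions in powers of $n$, they are all subfields of $\C$ except the countable subfields of $\R$. Each excluded field carries an equation of the class with no semiconjugate factorization, linear or nonlinear. It follows that equations whose coefficients are rational functions of $n$ factor completely over every infinite field, with the possible exception of totally real number fields. We also characterize the rings and the Banach algebras in which complete factorization is always possible.}
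\end{quote}

\section{Introduction}

A semiconjugate (SC) factorization replaces a difference equation
\begin{equation}
x_{n+1}=f_{n}(x_{n},x_{n-1},\ldots,x_{n-k}),\qquad n\geq0, \label{gen}
\end{equation}
by a triangular system of two equations of lower orders. In \cite{S1} Sedaghat used time-dependent form symmetries to factor the linear equation
\begin{equation}
x_{n+1}=a_{0,n}x_{n}+a_{1,n}x_{n-1}+\cdots+a_{k,n}x_{n-k}+b_{n} \label{lin}
\end{equation}
over a field $\F$. His result lowers the order by one, and it assumes an \textit{eigensequence}, i.e., a solution in $\F$ of an associated Riccati equation. He obtained eigensequences from eigenvalues and for nonnegative real coefficients, and found that the Fibonacci recurrence has none modulo 3. He asked whether they exist in general, and in particular for real coefficients.

The method was developed further in \cite{S2} and carried over to rings in \cite{S3}, where the hypothesis is a solution consisting of units. Solutions without zeros were studied for the Fibonacci recurrence modulo primes in \cite{S4}. Dubickas and Novikas \cite{DN} proved that every nonsingular recurrence with constant integer coefficients has an integer solution with no term divisible by a suitable prime, and this gives an eigensequence in $\Q$. That result cannot simply be iterated, since the factor equation no longer has constant coefficients. The link between first-order factors and nonvanishing Casoratians is classical \cite{Ha}; see also \cite{Ka}. Over $\R$ or $\C$ such Casoratians come from an elementary generic choice, and complete factorization is treated as known in \cite{Sm}. This choice is not available in a countable field, which infinitely many conditions may exhaust.

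The aim of this article is to determine when (\ref{lin}) \textit{splits}, that is, factors into $k+1$ first-order equations without leaving the given field or ring. All nonsingular equations of a class split over $\F$ precisely in the following cases:
\begin{center}
\begin{tabular}{lll}
\textit{Coefficients} & \textit{Condition on} $\F$ & \\ \hline
arbitrary & uncountable & Theorem \ref{arb}\\
eventually periodic & infinite & Theorem \ref{per}\\
of Puiseux type, $\F\subseteq\C$ & not a countable subfield of $\R$ & Theorem \ref{pui}
\end{tabular}
\end{center}
The first line answers the question in \cite{S1}. The other two yield the result on rational function coefficients (Corollary \ref{rat}); for that class, totally real number fields, including $\Q$, remain undecided. Theorem \ref{nonlin} treats the nonlinear equation (\ref{gen}), and Theorem \ref{ring} treats arbitrary rings.

Throughout, $k\geq1$ and $d=k+1$ is the order. Solutions are indexed by $n\geq-k$ and take values in a ring $R$ with identity, which is a field $\F$ in Sections 3--5. A sequence of units is called \textit{unitary}. Eq.(\ref{lin}) is \textit{nonsingular} if every $a_{k,n}$ is a unit, as is assumed in \cite{S1}. Its homogeneous part unfolds to
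\begin{equation}
X_{n+1}=A_{n}X_{n},\qquad X_{n}=(x_{n},\ldots,x_{n-k})^{T}, \label{sys}
\end{equation}
where $A_{n}$ is the companion matrix. In the nonsingular case each $A_{n}$ is invertible, so any $d$ consecutive values may be prescribed and they determine the solution. Conditions on coefficients always refer to the $a_{i,n}$; the $b_{n}$ are arbitrary.

\section{Linear form symmetries and Casoratians}

For a sequence $x=\{x_{n}\}_{n\geq-k}$ write
\[
\mathcal{L}(x)_{n}=x_{n+1}-f_{n}(x_{n},\ldots,x_{n-k}),\qquad n\geq0.
\]
Identity (\ref{red}) below is the semiconjugate relation for the linear form symmetry of \cite{S1}.

\begin{definition}
Given a unitary sequence $\{\alpha_{n}\}_{n\geq-k}$, define $t=Dx$ by $t_{n+1}=x_{n+1}-\alpha_{n}x_{n}$. We call $\{\alpha_{n}\}$ an \textbf{eigensequence} of (\ref{gen}) if there are functions $\phi_{n}$ such that
\begin{equation}
\mathcal{L}(x)_{n}=t_{n+1}-\phi_{n}(t_{n},\ldots,t_{n-k+1}) \label{red}
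\end{equation}
for all $x$ and all $n\geq0$. Passing from (\ref{gen}) to the factor equation $t_{n+1}=\phi_{n}(t_{n},\ldots,t_{n-k+1})$ is a \textbf{linear reduction}. Eq.(\ref{gen}) \textbf{splits} if it admits $k$ successive linear reductions.
\end{definition}

Let $V$ be the set of sequences $y$ such that $\mathcal{L}(x+ys)=\mathcal{L}(x)$ for all $x$ and all $s\in R$. It is a right $R$-module. For Eq.(\ref{lin}) it consists of the solutions of the homogeneous part. The linear case of the next lemma is essentially in \cite{S1,S3}.

\begin{lemma}
\label{step}
(a) The eigensequences of (\ref{gen}) are the sequences $\{y_{n+1}y_{n}^{-1}\}$ with $y\in V$ unitary.

(b) In a linear reduction, $D$ maps $V$ onto the corresponding module $V'$ of the factor equation.

(c) The factor equation of a nonsingular linear equation is linear and nonsingular, with the same $b_{n}$.
\end{lemma}

\begin{proof}
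(a) Given an eigensequence, put $y_{-k}=1$ and $y_{n+1}=\alpha_{n}y_{n}$. Then $Dy=0$, so $y\in V$ by (\ref{red}). Conversely, let $y\in V$ be unitary and $\alpha_{n}=y_{n+1}y_{n}^{-1}$. Fix $x$ and $n$ and set $\tilde{x}=x-y\,y_{n}^{-1}x_{n}$. Since $y_{j}^{-1}t_{j}=y_{j}^{-1}x_{j}-y_{j-1}^{-1}x_{j-1}$, we have
\begin{equation}
\tilde{x}_{n+1}=t_{n+1},\qquad \tilde{x}_{n-i}=-y_{n-i}\sum_{j=0}^{i-1}y_{n-j}^{-1}t_{n-j},\quad 0\leq i\leq k. \label{tilde}
\end{equation}
Thus $\mathcal{L}(x)_{n}=\mathcal{L}(\tilde{x})_{n}$ has the form (\ref{red}).

(b) The map $D$ is right linear and surjective on sequences. So (\ref{red}) shows that $y\in V$ if and only if $Dy\in V'$.

(c) Substitute (\ref{tilde}) in (\ref{lin}). The coefficient of $t_{n-k+1}$ is the unit $-a_{k,n}y_{n-k}y_{n-k+1}^{-1}$.
\end{proof}

A nonsingular equation (\ref{lin}) that splits is therefore equivalent to a triangular system with $x^{(0)}=x$ and unit coefficients,
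\begin{align*}
x_{n+1}^{(k)} & =\alpha_{k+1,n}x_{n}^{(k)}+b_{n},\\
x_{n+1}^{(r-1)} & =\alpha_{r,n}x_{n}^{(r-1)}+x_{n+1}^{(r)},\qquad r=k,\ldots,1.
\end{align*}

For the rest of this section $R=\F$ is a field. The \textit{Casoratians} of sequences $y^{1},y^{2},\ldots$ are $W_{0}=1$ and
\[
W_{r}(n)=\det\left(y_{n-i+1}^{j}\right)_{1\leq i,j\leq r},\qquad n\geq r-d.
\]
We say that $V$ is $m$-\textit{full} if $y\mapsto(y_{n},\ldots,y_{n-m+1})$ maps $V$ onto $\F^{m}$ for every $n\geq m-d$. Then $V$ is also $r$-full for $r\leq m$. For a nonsingular linear equation $V$ is $d$-full.

\begin{lemma}
\label{cas}(Casoratian criterion) Let $1\leq m\leq k$.

(a) Eq.(\ref{gen}) admits $m$ successive linear reductions if and only if there are $y^{1},\ldots,y^{m}\in V$ for which $W_{1},\ldots,W_{m}$ have no zeros.

(b) If $V$ is $r$-full and $W_{r-1}$ has no zeros, then each $W_{r}(n)$ is a nonzero linear form in $y^{r}\in V$.
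\end{lemma}

\begin{proof}
(a) For $m=1$ this is Lemma \ref{step}(a). Let $y^{1}\in V$ be unitary and let $D$ be the associated map. In the determinant $W_{r}(n)$ subtract $\alpha_{n-i}$ times row $i+1$ from row $i$, for $i=1,\ldots,r-1$ in turn. Since $Dy^{1}=0$, this gives
\[
W_{r}(n)=\pm y_{n-r+1}^{1}W_{r-1}'(n),
\]
where $W_{r-1}'$ is the Casoratian of $Dy^{2},\ldots,Dy^{r}$. Both implications now follow from Lemma \ref{step}(b) by induction on $m$.

(b) If $(y_{n}^{r},\ldots,y_{n-r+1}^{r})=(1,0,\ldots,0)$ then $W_{r}(n)=\pm W_{r-1}(n-1)\neq0$.
\end{proof}

Our negative results exclude nonlinear form symmetries too. In a general SC factorization \cite{S1} there are an integer $1\leq m\leq k$ and arbitrary functions $h_{n}$, $\phi_{n}$ such that, with $r=d-m$, for every solution $x$ the sequence
\begin{equation}
t_{n}=x_{n}+h_{n}(x_{n-1},\ldots,x_{n-r}),\qquad n\geq1-m, \label{sc}
\end{equation}
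satisfies $t_{n+1}=\phi_{n}(t_{n},\ldots,t_{n-m+1})$ for $n\geq0$.

\begin{lemma}
\label{obs}Suppose that (\ref{lin}) is nonsingular and every solution of its homogeneous part has $k$ consecutive zero terms. Then (\ref{lin}) has no SC factorization.
\end{lemma}

\begin{proof}
Assume that it has one. By (\ref{sc}) we may choose $x_{-k},\ldots,x_{-m}$ freely and then choose $x_{1-m},\ldots,x_{0}$ so that $t_{1-m}=\cdots=t_{0}=0$. Hence two distinct solutions $x,x'$ have the same sequence $t$. Their difference solves the homogeneous part, so they agree at $k\geq r$ consecutive indices. By (\ref{sc}) they agree at all later indices. Nonsingularity now gives $x=x'$, a contradiction.
\end{proof}

\section{Arbitrary coefficients}

The criterion for a linear form symmetry in \cite{S1} tests a proposed eigensequence. Over an uncountable field it can be replaced by a rank condition that involves no such sequence.

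\begin{theorem}
\label{nonlin}(Rank criterion) Let $\F$ be uncountable and $1\leq m\leq k$. Then Eq.(\ref{gen}) admits $m$ successive linear reductions if and only if $V$ is $m$-full.
\end{theorem}

\begin{proof}
If $W_{m}$ has no zeros then $V$ is $m$-full, so necessity follows from Lemma \ref{cas}(a). For sufficiency, note that each $y\in V$ satisfies $y_{n+1}=f_{n}(y_{n},\ldots,y_{n-k})-f_{n}(0,\ldots,0)$. Thus $V$ has a finite basis $u^{0},\ldots,u^{s}$. Suppose that $y^{1},\ldots,y^{r-1}$ have been chosen with Casoratians free of zeros, where $r\leq m$. Put $y^{r}=\sum_{i}c^{i}u^{i}$ with $c\in\F$. By Lemma \ref{cas}(b) each $W_{r}(n)$ is a nonzero polynomial in $c$. These polynomials have countably many roots altogether, and we choose $c$ to be none of them. After $m$ steps Lemma \ref{cas}(a) applies.
\end{proof}

\begin{theorem}
\label{arb}(Arbitrary coefficients) If $\F$ is uncountable then every nonsingular equation (\ref{lin}) splits over $\F$. If $\F$ is finite or countable then in every order $d\geq2$ some nonsingular equation (\ref{lin}) has no SC factorization over $\F$.
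\end{theorem}

\begin{proof}
The first statement is a case of Theorem \ref{nonlin}. For the second, list the initial vectors in $\F^{d}$ as an infinite sequence, allowing repetitions. We take $a_{k,n}=1$ and define the other coefficients in stages, each covering $k$ consecutive values of $n$.

At stage $j$ let $y$ be the homogeneous solution with the $j$-th initial vector. If $y_{n},\ldots,y_{n-k+1}$ are not all zero, choose $a_{0,n},\ldots,a_{k-1,n}$ so that $y_{n+1}=0$. Otherwise choose them arbitrarily. Either the second alternative occurs or the stage produces $k$ new zeros. In both cases $y$ has $k$ consecutive zeros, so Lemma \ref{obs} applies.
\end{proof}

\begin{example}
The equation $x_{n+1}=\varepsilon_{n}x_{n}+x_{n-1}$ with $\varepsilon_{n}=(-1)^{n+1}$ is factored over $\Q$ in \cite{S1}. For a different choice of signs $\varepsilon_{n}=\pm1$ it has no SC factorization over $\Q$. Indeed, for an integer solution $y$ we can select $\varepsilon_{n}$ so that $|y_{n+1}|=\bigl||y_{n}|-|y_{n-1}|\bigr|$. As long as no zero appears, $\max\{|y_{n}|,|y_{n-1}|\}$ then decreases at least every second step, so a zero must appear. Treating all integer initial vectors in turn, we obtain signs for which every rational solution has a zero.
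\end{example}

\section{Periodic coefficients}

For periodic coefficients the Casoratian criterion asks for an orbit of a matrix that avoids a hypersurface. We find one by means of a non-archimedean absolute value. In characteristic zero the next lemma follows from the embedding theorem of Lech and Cassels \cite{Le,Ca}. The proof below uses the same idea, with Schur's argument on prime divisors of polynomial values, and covers all characteristics.

\begin{lemma}
\label{place}Let $\F$ be an infinite, finitely generated field, $L$ a finite separable extension of $\F$ and $S$ a finite subset of $L$. Then $L$ has a nontrivial non-archimedean absolute value for which $\F$ is dense in $L$ and $|s|\leq1$ for all $s\in S$.
\end{lemma}

\begin{proof}
The field $\F$ has a separating transcendence basis over its prime field. So it is finite and separable over the fraction field $\F_{0}$ of a ring $\mathcal{O}$ that is either $\mathbb{Z}$ or a polynomial ring in one variable over a field. Write $L=\F_{0}(\theta)$, where $\theta\neq0$ has monic minimal polynomial $g\in\mathcal{O}[X]$. Let $\delta\in\mathcal{O}$ be a nonzero multiple of the discriminant of $g$ such that $\delta S\subseteq\mathcal{O}[\theta]$.

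We have $g(\delta g(0)X)=g(0)h(X)$, where $h\in\mathcal{O}[X]$ is nonconstant and $h\equiv1\pmod{\delta}$. If $c\in\mathcal{O}$ has large size or degree, then $h(c)$ is neither zero nor a unit. Let $\pi$ be a prime factor of $h(c)$. Then $\pi\nmid\delta$ and $g$ has a root modulo $\pi$, necessarily simple. By Hensel's lemma $g$ has a root in the $\pi$-adic completion of $\mathcal{O}$. Sending $\theta$ to this root embeds $L$ in the completion of $\F_{0}$. For the induced absolute value $\F_{0}$ is dense in $L$, $|\theta|\leq1$ and $|\delta|=1$.
\end{proof}

\begin{lemma}
\label{orbit}(Orbits avoiding a hypersurface) Let $\F$ be an infinite field, $A\in GL_{s}(\F)$ and $P$ a nonzero polynomial in $s$ variables over $\F$. Then there is $v\in\F^{s}$ such that $P(A^{j}v)\neq0$ for all $j\geq0$.
\end{lemma}

\begin{proof}
For any $e\geq1$ we may replace $A$ by $A^{e}$ and $P$ by $\prod_{j=0}^{e-1}P(A^{j}X)$. If $\F$ is algebraic over a finite field, then $A$ has finite order and we are reduced to the obvious case $A=I$. Otherwise we may replace $\F$ by an infinite, finitely generated subfield containing the data. In characteristic $p$ we take $e$ to be a large power of $p$, so in all cases the eigenvalues of $A$ may be assumed to generate a separable extension $L$ of $\F$.

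Write $A=GTG^{-1}$ over $L$ with $T$ upper triangular. Apply Lemma \ref{place} to the entries of $T$ and the inverses of its diagonal entries. Then $|T_{ij}|\leq1$ and $|T_{ii}|=1$. Put $Q(w)=P(Gw)$ and fix an integer $B>\max\{1,\deg Q\}$. For $\tau\in L$ with $|\tau|>1$ consider the nonempty open set
\[
U=\{w\in L^{s}:\ |w_{i}|=|\tau|^{B^{s-i}},\ i=1,\ldots,s\}.
\]
On $U$, distinct monomials of $Q$ have absolute values that are distinct powers of $|\tau|$. So if $|\tau|$ is large, one term of $Q$ is strictly larger than all the others and $Q$ has no zero in $U$.

For $w\in U$ we have $|w_{1}|>\cdots>|w_{s}|$, and hence
\[
|(Tw)_{i}|=\Bigl|T_{ii}w_{i}+\sum_{j>i}T_{ij}w_{j}\Bigr|=|w_{i}|.
\]
Thus $TU\subseteq U$. By density the open set $GU$ contains a point $v\in\F^{s}$, and then $P(A^{j}v)=Q(T^{j}G^{-1}v)\neq0$ for all $j\geq0$.
\end{proof}

\begin{theorem}
\label{per}(Periodic coefficients) If $\F$ is infinite then every nonsingular equation (\ref{lin}) with eventually periodic coefficients splits over $\F$. If $\F$ is finite then in every order $d\geq2$ some nonsingular equation with constant coefficients has no SC factorization over $\F$.
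\end{theorem}

\begin{proof}
Let $\F$ be infinite and $A_{n+\ell}=A_{n}$ for $n\geq\nu$. Put $A=A_{\nu+\ell-1}\cdots A_{\nu}$. Homogeneous solutions $y^{1},\ldots,y^{k}$ are parametrized by the $d\times k$ matrix $v$ of their states at time $\nu$. Each $W_{r}(n)$ is a polynomial $W_{r,n}(v)$, which is nonzero because $V$ is $d$-full. Moreover $W_{r,n+\ell}(v)=W_{r,n}(Av)$ for $n\geq\nu$. Apply Lemma \ref{orbit} to the map $v\mapsto Av$ and the polynomial
\[
P=\prod_{r=1}^{k}\ \prod_{n=r-d}^{\nu+\ell-1}W_{r,n}.
\]
For the resulting $v$ no Casoratian has a zero, so (\ref{lin}) splits by Lemma \ref{cas}.

If $\F$ is finite, take an equation whose characteristic polynomial is primitive of degree $d$. Its companion matrix permutes the nonzero vectors of $\F^{d}$ in a single cycle. Every nonzero homogeneous solution thus passes through the state $(1,0,\ldots,0)^{T}$, and Lemma \ref{obs} applies.
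\end{proof}

To factor all equations of order $d$ over the finite field $\mathbb{F}_{q}$ by eigenvalues, one needs an extension of degree $\operatorname{lcm}(1,\ldots,d)$. The Casoratian criterion gives the exact degree for eigensequences.

\begin{corollary}
All nonsingular equations of order $d\geq2$ with constant coefficients in $\mathbb{F}_{q}$ split over $\mathbb{F}_{q^{e}}$ if and only if $e\geq d$.
\end{corollary}

\begin{proof}
The powers of the companion matrix $A$ are nonzero elements of $\mathbb{F}_{q}[A]$, so $A$ has order $\ell<q^{d}$. All Casoratians have period $\ell$. By Lemma \ref{cas}(b), each successive $y^{r}$ has to avoid at most $\ell$ hyperplanes. If $e\geq d$ this is possible, because $\ell q^{e(d-1)}<q^{ed}$.

Let $e<d$ and let the characteristic polynomial be primitive. In a basis of $\mathbb{F}_{q^{e}}$ over $\mathbb{F}_{q}$, a homogeneous solution has $e$ component solutions. Some nonzero row vector over $\mathbb{F}_{q}$ annihilates their $e$ initial states, and this vector equals $(1,0,\ldots,0)A^{n}$ for some $n\geq0$. The solution vanishes at $n$, so there is no eigensequence.
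\end{proof}

\section{Coefficients with asymptotic expansions}

Let $\Pu=\bigcup_{q\geq1}\C((z^{-1/q}))$ be the field of formal Puiseux series at infinity. A complex sequence $\{c_{n}\}$ has the \textit{expansion} $\sum_{\gamma}\hat{c}_{\gamma}z^{\gamma}\in\Pu$ if $c_{n}=\sum_{\gamma>-M}\hat{c}_{\gamma}n^{\gamma}+O(n^{-M})$ for every $M$.

\begin{definition}
Eq.(\ref{lin}) over a subfield of $\C$ is of \textbf{Puiseux type} if each sequence $\{a_{i,n}\}$ has an expansion in $\Pu$ and the expansion of $\{a_{k,n}\}$ is not zero.
\end{definition}

Nonsingular equations whose coefficients are rational or algebraic functions of $n$ are of this type. We use the formal classification of difference systems, due to Turrittin \cite{Tu} and Praagman \cite{Pr}; see \cite[Chapter 6]{PS}.

\begin{lemma}
\label{formal}(Formal classification) For every $\hat{A}\in GL_{d}(\Pu)$ there are $\hat{T}\in GL_{d}(\Pu)$, a diagonal matrix $E(z)$ and a constant nilpotent matrix $N$ commuting with $E(z)$ such that
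\[
\hat{A}(z)\hat{T}(z)=\hat{T}(z+1)\Lambda(z)(1+1/z)^{N},\qquad\Lambda(z)=E(z+1)E(z)^{-1}.
\]
The diagonal entries of $E$ are $E_{i}(z)=\exp(\mu_{i}z\log z+g_{i}(z)+\rho_{i}\log z)$, where $\mu_{i}\in\Q$, $\rho_{i}\in\C$ and $g_{i}$ is a finite complex linear combination of powers $z^{\gamma}$ with $\gamma\in\Q\cap(0,1]$.
\end{lemma}

The diagonal entries $\lambda_{i}$ of $\Lambda$ are nonzero convergent Puiseux series. That formal solutions describe actual ones goes back to Birkhoff and Trjitzinsky \cite{BT}. The next proof derives what we need of this by Levinson's method, as in \cite{BL}.

\begin{lemma}
\label{minors}Let (\ref{lin}) be nonsingular and of Puiseux type. For a complex fundamental matrix $Y_{n}$ of (\ref{sys}) and a nonempty set $I\subseteq\{1,\ldots,d\}$, let $\Delta_{I}(n)$ be the minor in the first $|I|$ rows and the columns $I$. Then $Y_{n}$ can be chosen so that every $\Delta_{I}(n)$ is nonzero for large $n$ and every ratio $|\Delta_{I}(n)/\Delta_{J}(n)|$ has a limit in $[0,\infty]$.
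\end{lemma}

\begin{proof}
Apply Lemma \ref{formal} to the expansion $\hat{A}$ of $A_{n}$ and put $\hat{G}=\hat{T}z^{N}$. This is an invertible matrix over $\Pu[\log z]$. If $\sigma$ is the automorphism $z\mapsto z+1$ of the field $\Pu(\log z)$, then
\begin{equation}
\hat{A}\hat{G}=\sigma(\hat{G})\Lambda. \label{fg}
\end{equation}

\textit{Step 1: the corresponding minors $\hat{\Delta}_{I}$ of $\hat{G}$ are nonzero.} Let $|I|=r$. Let $u_{1},\ldots,u_{d}$ be the rows of $\hat{G}$ restricted to the columns $I$, and let $\Lambda_{I}=\operatorname{diag}(\lambda_{i})_{i\in I}$. Since $\hat{A}$ is a companion matrix, (\ref{fg}) gives $u_{j}=\sigma(u_{j+1})\Lambda_{I}$. So $u_{j+1}=\Theta(u_{j})$ for the semilinear map $\Theta(u)=\sigma^{-1}(u\Lambda_{I}^{-1})$. If $\hat{\Delta}_{I}=0$, then some $u_{j}$ with $j\leq r$ lies in the span of $u_{1},\ldots,u_{j-1}$. This span is then stable under $\Theta$ and contains all $d$ rows. Hence the columns $I$ have rank less than $r$, which contradicts the invertibility of $\hat{G}$.

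\textit{Step 2: actual solutions.} Delete from $\hat{T}$ all powers $z^{\gamma}$ with $\gamma\leq-M$, call the result $T$, and put $G=Tz^{N}$. For large $M$, $\det T$ and $\det\hat{T}$ have the same leading term. So there is $c>0$, independent of $M$, such that $G(n)^{\pm1}$ and $\Lambda(n)^{\pm1}$ are $O(n^{c})$ and, by (\ref{fg}),
\[
A_{n}G(n)-G(n+1)\Lambda(n)=O(n^{c-M}).
\]
Therefore $G(n+1)^{-1}A_{n}G(n)=\Lambda(n)+S_{n}$ with $S_{n}=O(n^{2c-M})$.

Let $K>0$ and $M\geq K+3c+2$. For the $i$-th unit vector $e_{i}$, the substitution $X_{n}=E_{i}(n)G(n)(e_{i}+n^{-K}w_{n})$ turns (\ref{sys}) into
\begin{equation}
w_{n+1}=\Bigl(1+\frac{1}{n}\Bigr)^{K}\frac{\Lambda(n)}{\lambda_{i}(n)}w_{n}+\frac{(n+1)^{K}}{\lambda_{i}(n)}S_{n}(e_{i}+n^{-K}w_{n}). \label{lev}
\end{equation}
The last term is affine in $w_{n}$ with coefficients $O(n^{-2})$. If $\delta_{n}$ is a diagonal entry of the matrix in the first term, then $|\delta_{n}|^{2}-1$ is a real convergent Puiseux series in $n$. So for large $n_{0}$ either $|\delta_{n}|\leq1$ for all $n\geq n_{0}$ or $|\delta_{n}|\geq1$ for all $n\geq n_{0}$. For summable $\{\eta_{n}\}$, the scalar equation $\xi_{n+1}=\delta_{n}\xi_{n}+\eta_{n}$ is solved in these two cases by
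\[
\xi_{n}=\sum_{j=n_{0}}^{n-1}\delta_{n-1}\cdots\delta_{j+1}\eta_{j}\qquad\text{and}\qquad\xi_{n}=-\sum_{j=n}^{\infty}\frac{\eta_{j}}{\delta_{n}\cdots\delta_{j}},
\]
respectively. In both cases $|\xi_{n}|\leq\sum_{j\geq n_{0}}|\eta_{j}|$. Applying these formulas coordinatewise to the last term of (\ref{lev}) defines a self-map of the space of bounded sequences $\{w_{n}\}_{n\geq n_{0}}$. For large $n_{0}$ it is a contraction, and its fixed point solves (\ref{lev}). The resulting solution $X_{n}$ extends back to $n=0$ by nonsingularity. Doing this for each $i$ gives a matrix solution
\[
Y_{n}=\bigl(G(n)+O(n^{c-K})\bigr)E(n).
\]

\textit{Step 3: the minors.} By Step 1, $\hat{\Delta}_{I}$ has a leading term $c_{I}z^{\gamma_{I}}(\log z)^{\beta_{I}}$ with $c_{I}\neq0$. Choose $K$ so that $dc-K<\gamma_{I}$ for all $I$. Then neither the truncation nor the error term affects these leading terms, and
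\[
\Delta_{I}(n)\sim c_{I}n^{\gamma_{I}}(\log n)^{\beta_{I}}\prod_{i\in I}E_{i}(n).
\]
In particular $Y_{n}$ is invertible. Further, $|\Delta_{I}(n)|\sim|c_{I}|e^{\omega_{I}(n)}$, where $\omega_{I}$ is a real linear combination of $n\log n$, positive powers of $n$, $\log n$ and $\log\log n$. The difference of two such combinations is zero or tends to $\pm\infty$, and the lemma follows.
\end{proof}

Complex initial values can keep an oscillating solution away from zero, as in Mammana's factorization of differential operators \cite{Ma}. We show that a whole open set of initial values does this for all the Casoratians at once.

\begin{theorem}
\label{pui}(Coefficients of Puiseux type) Let $\F$ be a subfield of $\C$. If $\F$ is not a countable subfield of $\R$, then every nonsingular equation of Puiseux type over $\F$ splits over $\F$. If $\F$ is a countable subfield of $\R$, then some equation
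\begin{equation}
x_{n+1}=a_{n}x_{n}-x_{n-1},\qquad a_{n}\in\F,\quad|a_{n}-6/5|<2^{-n}, \label{rot}
\end{equation}
has no SC factorization over $\F$.
\end{theorem}

\begin{proof}
For the first statement we may assume by Theorem \ref{arb} that $\F$ contains a non-real number $\zeta$. Then $\F\supseteq\Q+\Q\zeta$ is dense in $\C$.

Take $Y_{n}$ from Lemma \ref{minors}. For a complex $d\times k$ matrix $v$, the columns of $Y_{n}v$ are the states of $k$ homogeneous solutions. By the Cauchy--Binet formula their Casoratians are
\begin{equation}
W_{r}(n)=\sum_{|I|=r}\Delta_{I}(n)p_{I}(v),\qquad n\geq0, \label{cb}
\end{equation}
where $p_{I}(v)$ is the minor of $v$ in the rows $I$ and the first $r$ columns. For each $r\leq k$ choose a set $J_{r}$ of size $r$ whose minor has maximal growth. Then the limits
\[
\kappa_{I}=\lim_{n\rightarrow\infty}|\Delta_{I}(n)/\Delta_{J_{r}}(n)|,\qquad|I|=r,
\]
are finite, and $\kappa_{J_{r}}=1$.

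Let $v^{0}$ have entries $v_{ij}^{0}=\tau^{2^{i}}i^{j-1}$ with $\tau>1$. Then $p_{I}(v^{0})$ is a nonzero Vandermonde determinant times $\tau^{\sum_{i\in I}2^{i}}$. These exponents are distinct for distinct $I$. So for large $\tau$ and each $r\leq k$ there is a set $I_{r}$ of size $r$ with
\[
\kappa_{I_{r}}|p_{I_{r}}(v^{0})|>\sum_{|I|=r,\ I\neq I_{r}}\kappa_{I}|p_{I}(v^{0})|.
\]
By continuity there are an open neighborhood $U$ of $v^{0}$ and an index $n_{1}$ such that these inequalities persist when $v^{0}$ is replaced by any $v\in U$ and $\kappa_{I}$ by $|\Delta_{I}(n)/\Delta_{J_{r}}(n)|$ with $n\geq n_{1}$. By (\ref{cb}), $W_{r}(n)\neq0$ for $v\in U$, $n\geq n_{1}$ and $r\leq k$.

The finitely many $W_{r}(n)$ with $n<n_{1}$ are nonzero polynomials in $v$. Removing their zero sets from $U$ leaves a nonempty open set $U'$. The open set $Y_{0}U'$ contains a matrix with entries in $\F$. Its columns are the initial states of solutions in $\F$ whose Casoratians have no zeros. So (\ref{lin}) splits by Lemma \ref{cas}.

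Now let $\F\subset\R$ be countable. Let $\cos\theta=3/5$ and $\sin\theta=4/5$. Since $2\cos\theta$ is not an algebraic integer, $\theta/\pi$ is irrational. Hence the rational numbers
\[
s_{m}=\frac{\sin(m-1)\theta}{\sin m\theta}=\cos\theta-\sin\theta\cot m\theta,\qquad m\geq1,
\]
are dense in $\R$. List the initial vectors in $\F^{2}$ and define the $a_{n}$ in stages. At stage $j$ suppose that $a_{n}$ is known for $n<\nu$, and let $y$ be the solution with the $j$-th initial vector. If $y_{\nu}=0$, put $a_{\nu}=6/5$. Otherwise choose $m$ so that
\[
a_{\nu}=s_{m}+y_{\nu-1}/y_{\nu}
\]
is within $2^{-\nu}$ of $6/5$, and put $a_{n}=6/5$ for $\nu<n<\nu+m$. Then $y_{\nu+1}=s_{m}y_{\nu}$, and induction gives
\[
y_{\nu+i}=y_{\nu}\frac{\sin(m-i)\theta}{\sin m\theta},\qquad0\leq i\leq m.
\]
So $y_{\nu+m}=0$. Every solution in $\F$ of the resulting equation has a zero, and Lemma \ref{obs} completes the proof.
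\end{proof}

\begin{corollary}
\label{rat}(Rational function coefficients) Let $\F$ be an infinite field that is not a totally real number field. Suppose that (\ref{lin}) is nonsingular and that $a_{i,n}=r_{i}(n)$ for all large $n$, where $r_{i}\in\F(z)$. Then (\ref{lin}) splits over $\F$.
\end{corollary}

\begin{proof}
In characteristic $p$ the coefficients eventually have period $p$, so Theorem \ref{per} applies. In characteristic zero, the $a_{i,n}$ and the coefficients of the $r_{i}$ generate a finitely generated subfield $\K$ of $\F$. By Lemma \ref{cas} we may assume that $b_{n}=0$, and it is enough to split the equation over a field between $\K$ and $\F$.

Suppose that some $\xi\in\F$ is transcendental, or is algebraic with a non-real conjugate. Then $\K(\xi)$ embeds in $\C$ with $\xi$ sent to a non-real number, and Theorem \ref{pui} applies to $\K(\xi)$.

Otherwise $\F$ is algebraic and totally real, so by hypothesis it has infinite degree over $\Q$. Suppose that $y^{1},\ldots,y^{r-1}$ have been chosen with Casoratians free of zeros. Their terms lie in a number field $\K'$ with $\K\subseteq\K'\subseteq\F$. By Lemma \ref{cas}(b) each $W_{r}(n)$ is a nonzero linear form over $\K'$ in the initial values of $y^{r}$. Choose these values in $\F$ linearly independent over $\K'$. Then $W_{r}$ has no zeros, and after $k$ steps Lemma \ref{cas}(a) applies.
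\end{proof}

For instance, a nonsingular equation of any order with coefficients in $\Q[n]$ splits over every imaginary quadratic field and over $\Q(\sqrt[3]{2})$.

\begin{remark}
We do not know whether Corollary \ref{rat} holds when $\F$ is a totally real number field, even for $\F=\Q$ and $d=2$. Eq.(\ref{rot}) shows that the asymptotic expansions of the coefficients are not enough to prove it.

An eigensequence does exist whenever $\F\neq\K$. Indeed, by Corollary \ref{rat} there is a homogeneous solution $u+\sqrt{-1}\,w$ without zeros, where $u,w$ are solutions in $\K$. Then $u+\xi w$ has no zeros for any $\xi\in\F\setminus\K$.
\end{remark}

\section{Factorization in rings}

We now return to a ring $R$, not necessarily commutative, and determine when the unitary solution assumed in \cite{S3} always exists. For one pair the following condition is stable range one. For finitely many pairs in a commutative ring it was studied by van der Kallen \cite{vdK}.

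\begin{definition}
A ring $R$ is \textbf{countably stable} if for every sequence of pairs $(p_{j},q_{j})$ with $p_{j}R+q_{j}R=R$ there is one element $s\in R$ such that every $p_{j}+q_{j}s$ is a unit.
\end{definition}

\begin{theorem}
\label{ring}(Arbitrary rings) The following are equivalent:

(a) $R$ is countably stable.

(b) Every nonsingular equation (\ref{lin}) over $R$ splits.

(c) Every nonsingular equation (\ref{lin}) of order three over $R$ has an eigensequence.
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). By Lemma \ref{step} and induction on the order, it suffices to find a unitary solution of the homogeneous part. Its solutions are $y_{n}=\sum_{i=0}^{k}c_{i,n}y_{-i}$, where $(c_{0,n},\ldots,c_{k,n})$ is a row of an invertible matrix. For a fixed $n$ write $\sum_{i}c_{i,n}w_{i}=1$ and apply (a) to the single pair $(c_{0,n},\sum_{i\geq1}c_{i,n}w_{i})$. This gives elements $s_{i,n}$ such that
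\[
u_{n}=c_{0,n}+c_{1,n}s_{1,n}+\cdots+c_{k,n}s_{k,n}
\]
is a unit. Next apply (a) to the sequence of pairs $(u_{n}-c_{1,n}s_{1,n},\,c_{1,n})$, $n\geq-k$. It shows that all the $s_{1,n}$ can be replaced by one element $s_{1}$ while every $u_{n}$ remains a unit. Repeat this for $i=2,\ldots,k$. The solution with $y_{0}=1$ and $y_{-i}=s_{i}$ is unitary.

(b)$\Rightarrow$(c) is clear.

(c)$\Rightarrow$(a). Consider the companion matrices with first row $(a,a',1)$. The one with $a=a'=0$ is a cyclic permutation matrix $\Pi$, and the general one is $(I+ae_{12}+a'e_{13})\Pi$, where the $e_{ij}$ are matrix units. Since $\Pi^{3}=I$, conjugation by powers of $\Pi$ shows that every elementary matrix is a nonempty product of these companion matrices. The same is then true of every element of the group $\Gamma$ generated by the elementary matrices.

If $p_{j}R+q_{j}R=R$, then elementary column operations carry the row $(p_{j},q_{j},0)$ to $(p_{j},q_{j},1)$ and then to $(0,0,1)$. So $(p_{j},q_{j},0)$ is the third row of some $M_{j}\in\Gamma$. Write $M_{1},M_{2}M_{1}^{-1},M_{3}M_{2}^{-1},\ldots$ in turn as products of companion matrices. This defines a nonsingular equation for which every $M_{j}$ occurs among the products $A_{n-1}\cdots A_{0}$. By (c) and Lemma \ref{step} its homogeneous part has a unitary solution $y$. Each $p_{j}y_{0}+q_{j}y_{-1}$ is a term of $y$, so $s=y_{-1}y_{0}^{-1}$ has the required property.
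\end{proof}

For Banach algebras the condition becomes topological stable rank one in the sense of Rieffel \cite{Ri}.

\begin{corollary}
For a real or complex Banach algebra $R$ with identity, the following are equivalent:

(a) The units are dense in $R$.

(b) Every nonsingular equation (\ref{lin}) over $R$ splits.

(c) Every nonsingular second-order equation (\ref{lin}) over $R$ with coefficients of period two has an eigensequence.
\end{corollary}

\begin{proof}
(a)$\Rightarrow$(b). By Theorem \ref{ring} and Baire's theorem it suffices to show that, when $pu+qv=1$, the open set of all $s$ with $p+qs$ a unit is dense. Choose a unit $u'$ so close to $u$ that $pu'+qv$ is a unit. Put $s_{0}=v(u')^{-1}$, so that $w=p+qs_{0}$ is a unit. For every unit $z$,
\[
p+q(s_{0}+z)=w(z^{-1}+w^{-1}q)z.
\]
The unit group $G$ is open and dense, hence so is $G\cap(G-w^{-1}q)$. Inversion is a homeomorphism of $G$, so the right side is a unit for a dense set of $z$.

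(b)$\Rightarrow$(c) is clear.

(c)$\Rightarrow$(a). Given $a\in R$, consider $x_{n+1}=a_{n}x_{n}+x_{n-1}$ with $a_{n}=a$ for even $n$ and $a_{n}=0$ for odd $n$. Its solutions satisfy $y_{2j}=y_{0}$ and $y_{2j-1}=jay_{0}+y_{-1}$. If $y$ is unitary, then the elements $a+j^{-1}y_{-1}y_{0}^{-1}$ are units and converge to $a$.
\end{proof}

Thus all nonsingular equations split in the algebras of real or complex square matrices, and in the algebra of continuous complex functions on $[0,1]$. They do not all split in the algebra of continuous real functions on $[0,1]$, where a function that changes sign is not a limit of units.

\end{document}
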